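\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}
\def\zz{\mathbb{Z}}
\def\cc{\mathbb{C}}
\def\pp{\mathbb{P}}
\def\calS{\mathcal{S}}
\def\calU{\mathcal{U}}
\def\calB{\mathcal{B}}
\def\ee{\mathrm{e}}
\def\ii{\mathrm{i}}
\def\imtau{\operatorname{Im}\tau}
\def\Ar{\mathrm{Ar}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The Arakelov-Green function at Weierstrass points]{A direct proof of de Jong's formula for the Arakelov-Green function at Weierstrass points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By evaluating the defining equation of the Faltings delta-invariant at the Weierstrass points of a hyperelliptic Riemann surface, we obtain a short and elementary proof of de Jong's product formula for the Arakelov-Green function at these points.
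\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of de Jong's formula \cite[Theorem 8.2]{dj} for the product of the values of the Arakelov-Green function $G$ at all pairs of Weierstrass points of a hyperelliptic Riemann surface (see Theorem \ref{main} below). The formula expresses this product through the Faltings delta-invariant and the modular discriminant, and in genus 2 it goes back to Bost \cite{bo}. As an application we recover the identities of de Jong and of Wilms between Jacobian Nullwerte and theta constants (see Theorem \ref{jacobian}).

The proof in \cite{dj} makes the Mumford isomorphism explicit for hyperelliptic curves over $\zz$. It uses Deligne brackets, discriminants in residue characteristic 2, the units on the moduli stack, the norm of the Mumford isomorphism as computed by Faltings and Moret-Bailly, and Lockhart's product version of Thomae's formula for theta constants. One can also read \cite[Section 9]{dj} backwards, and deduce the result from a formula of Gu\`ardia together with the Thomae-Frobenius identity for Jacobian Nullwerte. Of all these ingredients we keep only Thomae's formula for theta constants, and we include a proof of it.

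The idea is as follows. Let $W_i$ be the Weierstrass point over $a_i$ on the curve $y^2=\prod_i (x-a_i)$, and let $\rho_i$ be the Arakelov norm of $d\sqrt{x-a_i}$ at $W_i$. The maximum principle gives
\[ |a_i-a_j| = \rho_i\,\rho_j\, G(W_i,W_j)^2 \, . \]
So every Vandermonde determinant in the $a_i$ is a product of values of $G$, up to powers of the $\rho_i$. Such determinants occur both in Faltings' defining equation for the delta-invariant, taken at Weierstrass points, and in Thomae's formula. In these two equations the $\rho_i$ and the periods combine into one and the same unknown factor. Eliminating it gives one identity for each non-zero theta constant, and the product of these identities is de Jong's formula.

Sections \ref{arakelov} and \ref{hyper} contain definitions and textbook facts. The computation just described occupies Sections \ref{evaluation} and \ref{product}. Section \ref{thomae} proves Thomae's formula in absolute value, and can be skipped by a reader who is content to quote it.

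\section{Arakelov invariants of a compact Riemann surface} \label{arakelov}

We follow \cite{ar} and \cite{fa}, with the same normalisations as \cite{dj}. Let $X$ be a compact Riemann surface of genus $g \geq 2$. Choose a basis $\alpha_1,\ldots,\alpha_g$ of the holomorphic differentials which is orthonormal for $\frac{\ii}{2}\int_X \alpha\wedge\overline{\beta}$, and put $\mu=\frac{\ii}{2g}\sum_k \alpha_k\wedge\overline{\alpha_k}$. The Arakelov-Green function $G$ is symmetric, and is characterised by the following conditions for each $P \in X$. Away from $P$ the function $\log G(P,\cdot)$ is smooth, with $\partial\overline{\partial}\log G(P,\cdot)=\pi \ii\mu$. If $t$ is a local coordinate vanishing at $P$, then $\log G(P,\cdot)-\log|t|$ is smooth at $P$. Finally $\int_X \log G(P,\cdot)\,\mu=0$. The Arakelov metric on differentials is given by
\[ \|dt\|_\Ar(P)=\lim_{Q\to P} |t(Q)|/G(P,Q) \, . \]

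Let $A_1,\ldots,A_g,B_1,\ldots,B_g$ be any symplectic basis of $H_1(X,\zz)$, with period matrix $\tau$. By Riemann's bilinear relations, a holomorphic differential $\beta$ with vector of $A$-periods $v \in \cc^g$ satisfies
\begin{equation} \label{bilinear}
\frac{\ii}{2}\int_X \beta\wedge\overline{\beta} = {}^t v\,(\imtau)\,\overline{v} \, .
\end{equation}
For a characteristic $\eta=(\eta',\eta'')$ with $\eta',\eta''\in\{0,\frac12\}^g$ put
\[ \vartheta[\eta](z;\tau)=\sum_{\ell\in\zz^g+\eta'} \exp\left(\pi \ii\,{}^t\ell\,\tau\,\ell+2\pi \ii\,{}^t\ell\,(z+\eta'')\right) \, . \]
Riemann's theorem identifies $\mathrm{Pic}_{g-1}(X)$ with $\cc^g/(\zz^g+\tau\zz^g)$ in such a way that the effective classes become the zeros of $\vartheta[0]$, and the semi-canonical classes (those whose double is canonical) become the half-periods $\tau\eta'+\eta''$. The expression
\[ \|\vartheta\|(z)=(\det\imtau)^{1/4}\exp\left(-\pi\,{}^t(\operatorname{Im}z)(\imtau)^{-1}(\operatorname{Im}z)\right)|\vartheta[0](z;\tau)| \]
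defines a function on $\mathrm{Pic}_{g-1}(X)$ which is independent of the symplectic basis. At the half-period $\tau\eta'+\eta''$ its value is $(\det\imtau)^{1/4}|\vartheta[\eta](0;\tau)|$.

The delta-invariant is defined in \cite[p.~402]{fa} as the real number $\delta=\delta(X)$ such that
\begin{equation} \label{faltings}
\|\vartheta\|(P_1+\cdots+P_g-Q)=\ee^{-\delta/8}\cdot\frac{\|\det\alpha_k(P_l)\|_\Ar}{\prod_{k<l}G(P_k,P_l)}\cdot\prod_{k=1}^g G(P_k,Q)
\end{equation}
for all distinct points $P_1,\ldots,P_g,Q$ of $X$.

\section{Hyperelliptic Riemann surfaces} \label{hyper}

Let $\calU\subset\cc^{2g+2}$ be the connected open set of points with distinct coordinates. For $a\in\calU$ let $X=X_a$ be the compact Riemann surface with equation
\[ y^2=f(x)=\prod_{i=1}^{2g+2}(x-a_i) \, . \]
Every hyperelliptic Riemann surface of genus $g$ has this form. The Weierstrass points are the points $W_i=(a_i,0)$, and $t_i=\sqrt{x-a_i}$ is a local coordinate at $W_i$. The function $x-a_i$ has divisor $2W_i-\infty_+-\infty_-$, where $\infty_\pm$ are the two points over $x=\infty$.

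The forms $x^{l-1}dx/y$ for $1\leq l\leq g$ are a basis of the holomorphic differentials. Let $A$ be the matrix of their $A$-periods and let $H$ be their Gram determinant. By (\ref{bilinear}) we have
\[ H=|\det A|^2\det\imtau \, . \]

Let $\calS$ be the collection of $(g+1)$-element subsets of $\{1,\ldots,2g+2\}$, and write $S'$ for the complement of $S\in\calS$. The class $D_S$ of the divisor $\sum_{i\in S}W_i-2W_q$ does not depend on the index $q$. The divisor of $y/\prod_{i\in S}(x-a_i)$ shows that $D_S=D_{S'}$. The $D_S$ are exactly the semi-canonical classes that are not effective \cite[Chapter IIIa, Proposition 6.1]{mu}. Thus, if $\eta_S$ is the characteristic of $D_S$ in a given symplectic basis, the non-zero theta constants are exactly the $\vartheta[\eta_S](0;\tau)$. We put
\[ \theta_S=\|\vartheta\|(D_S)=(\det\imtau)^{1/4}\,|\vartheta[\eta_S](0;\tau)|>0 \, . \]
The modular discriminant is $\varphi_g(\tau)=\prod_{S\in\calS}\vartheta[\eta_S](0;\tau)^4$, and its Petersson norm is
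\begin{equation} \label{petersson}
\|\varphi_g\|(X)=(\det\imtau)^{\#\calS}\,|\varphi_g(\tau)|=\prod_{S\in\calS}\theta_S^4 \, .
\end{equation}

\section{Faltings' equation at the Weierstrass points} \label{evaluation}

Put $G_{ij}=G(W_i,W_j)$ and $\rho_i=\|dt_i\|_\Ar(W_i)$. For an index $i$ and a set of indices $T$ we write
\[ E_i=\prod_{j\neq i}G_{ij} \, , \qquad G_T=\prod_{\substack{i,j\in T\\ i<j}}G_{ij} \, , \qquad V_T=\prod_{\substack{i,j\in T\\ i<j}}|a_i-a_j| \, . \]

\begin{lemma} \label{distance}
For $i\neq j$ we have $|a_i-a_j|=\rho_i\rho_jG_{ij}^2$.
\end{lemma}

\begin{proof}
Put $h=G(\infty_+,\cdot)\,G(\infty_-,\cdot)$. The logarithm of $|x-a_i|\,h/G(W_i,\cdot)^2$ is smooth and harmonic on all of $X$, because both the singularities and the multiples of $\mu$ cancel. It is therefore constant. Comparing the values at $W_j$ and at $W_i$ gives
\[ |a_i-a_j|\,h(W_j)/G_{ij}^2=\rho_i^2\,h(W_i) \, . \]
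Multiply this by the same equation with $i$ and $j$ interchanged, and take square roots.
\end{proof}

\begin{proposition} \label{key}
The number $E=E_i$ is independent of $i$, and the number $\gamma=\theta_S/G_S$ is independent of $S\in\calS$. For every $S\in\calS$ we have
\begin{equation} \label{ratio}
\frac{|\vartheta[\eta_S](0;\tau)|^4}{|\det A|^2\,V_SV_{S'}}=\ee^{\delta/4}\,(E/2)^{2g}\,\gamma^6 \, .
\end{equation}
\end{proposition}

\begin{proof}
Put $R=\rho_1\cdots\rho_{2g+2}$. Lemma \ref{distance} gives
\begin{equation} \label{vandermonde}
|f'(a_i)|=\rho_i^{2g}R\,E_i^2 \qquad\text{and}\qquad V_T=G_T^2\prod_{i\in T}\rho_i^{\#T-1} \, .
\end{equation}
Let $S\in\calS$ and $q\in S$, and put $I=S\setminus\{q\}$. At $W_i$ the form $x^{l-1}dx/y$ takes the value $2a_i^{l-1}dt_i/\sqrt{f'(a_i)}$. Passing from these forms to an orthonormal basis divides the norm of a determinant by $H^{1/2}$. Hence, by Vandermonde's formula and (\ref{vandermonde}),
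\[ \left\|\det\left(\alpha_k(W_i)\right)_{1 \leq k\leq g,\ i\in I}\right\|_\Ar=\frac{V_I}{H^{1/2}}\prod_{i\in I}\frac{2\rho_i}{|f'(a_i)|^{1/2}}=\frac{2^g\,G_I^2}{(HR^g)^{1/2}\prod_{i\in I}E_i} \, . \]
Now apply (\ref{faltings}) to the points $W_i$ with $i\in I$ and to $Q=W_q$. Since $G_I\prod_{i\in I}G_{iq}=G_S$, the result is
\[ \frac{\theta_S}{G_S}=\frac{2^g\,\ee^{-\delta/8}}{(HR^g)^{1/2}}\cdot\frac{E_q}{\prod_{i\in S}E_i} \, . \]
The index $q$ occurs here only in $E_q$, so $E_q$ is the same for all $q\in S$. Any two indices lie in a common $S$, so all the $E_i$ have the same value $E$. It follows that
\begin{equation} \label{gamma}
\gamma=\theta_S/G_S=\ee^{-\delta/8}\,(2/E)^g\,(HR^g)^{-1/2}
\end{equation}
is independent of $S$. From $\theta_S=\theta_{S'}$ we now get $G_S=G_{S'}$, and then $V_SV_{S'}=R^gG_S^4$ by (\ref{vandermonde}). So the left hand side of (\ref{ratio}) equals
\[ \frac{\theta_S^4}{H\,V_SV_{S'}}=\frac{\gamma^4}{HR^g} \, . \]
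Eliminating $HR^g$ by means of (\ref{gamma}) gives (\ref{ratio}).
\end{proof}

\begin{remark}
Lemma \ref{distance} is a variant of the relation between the $G_{ij}$ and cross ratios in \cite[Section 3]{djspecial}, which also comes from the divisor of a rational function of $x$. Both independence statements in Proposition \ref{key} are known. The one for $E_i$ is part of \cite[Theorem 1.4]{djdelta}, where it is obtained from an expansion of the sigma function and an a priori reason for it is asked for. The reason found above is that $D_S$ does not depend on $q$. The one for $\theta_S/G_S$ is a special case of Wilms' decomposition of $\|\vartheta\|$ \cite[Proposition 3.1]{wi1}, which extends the genus 2 case in \cite{bmm}.
\end{remark}

\section{Thomae's constant} \label{thomae}

Write $c(a)$ for the common value of the two sides of (\ref{ratio}). Thomae's formula \cite{th} says that the left hand side is $(2\pi)^{-2g}$. To prove this we let branch points collide, which is a classical method; compare \cite[Chapter IIIa, \S 8]{mu} and, for the constant, \cite[Chapter III]{fay}. Thanks to Proposition \ref{key} one degeneration is enough, and no characteristic has to be computed.

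\begin{proposition}[Thomae] \label{constant}
We have $c(a)=(2\pi)^{-2g}$ for all $a\in\calU$.
\end{proposition}

\begin{proof}
Put $s_k=3k$ for $1\leq k\leq g+1$, and let
\[ a^0=(s_1,s_1,s_2,s_2,\ldots,s_{g+1},s_{g+1}) \, , \quad p(x)=\prod_k(x-s_k) \, , \quad V_0=\prod_{k<l}|s_k-s_l| \, . \]

\emph{Step 1: $c(a)$ tends to $(2\pi)^{-2g}$ as $a\to a^0$ in $\calU$.} Suppose that $|a_i-a_i^0|<\varepsilon<1$ for all $i$. Over the complement of the discs $|x-s_k|\leq\varepsilon$ the surface $X_a$ falls into two sheets. On one of them
\[ y=p(x)\prod_{i=1}^{2g+2}\left(1-\frac{a_i-a_i^0}{x-a_i^0}\right)^{1/2} , \]
with principal square roots. For $k\leq g$ let $A_k$ be the circle $|x-s_k|=1$ on this sheet. These $g$ circles are disjoint. Their complement in $X_a$ is connected, because the two sheets are still joined over the last disc. So they are the $A$-cycles of a symplectic basis. Since $c(a)$ is independent of $S$, and the $\vartheta[\eta_S](0;\tau)$ are all the non-zero theta constants, we have
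\begin{equation} \label{max}
c(a)\cdot|\det A|^2\cdot\max_S V_SV_{S'}=\max_\eta|\vartheta[\eta](0;\tau)|^4 \, .
\end{equation}
We let $\varepsilon\to0$ in this equation.

The product $V_SV_{S'}$ tends to $V_0^2$ if $S$ contains exactly one index from each pair $\{2k-1,2k\}$, and to $0$ otherwise. So the maximum on the left tends to $V_0^2$.

On $A_k$ we have $y\to p(x)$ uniformly, so $\int_{A_k}x^{l-1}dx/y$ tends to $2\pi \ii\, s_k^{l-1}/p'(s_k)$. Hence
\[ |\det A|\longrightarrow(2\pi)^g\,\frac{\prod_{k<l\leq g}|s_k-s_l|}{\prod_{k\leq g}|p'(s_k)|}=\frac{(2\pi)^g}{V_0} \, . \]

Finally, let $\beta$ be the holomorphic differential with $A$-periods $v\in\cc^g$. On the annulus $\varepsilon<|x-s_k|<1$ of our sheet, its Laurent series contains the term $v_k\,dx/(2\pi \ii(x-s_k))$. The terms of a Laurent series are mutually orthogonal and the $g$ annuli are disjoint, so (\ref{bilinear}) gives
\[ {}^t v\,(\imtau)\,\overline{v}\geq\frac{\log(1/\varepsilon)}{2\pi}\sum_{k=1}^g|v_k|^2 \, . \]
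By dominated convergence, the sum of the terms with $\ell\neq0$ in the series for $\vartheta[\eta](0;\tau)$ tends to $0$. Thus $\vartheta[\eta](0;\tau)$ tends to $1$ if $\eta'=0$ and to $0$ otherwise, and the right hand side of (\ref{max}) tends to $1$. This completes Step 1.

\emph{Step 2: $u=\log c$ is constant on $\calU$.} Locally on $\calU$ we can choose the symplectic basis continuously. Then $A$ and $\tau$ are holomorphic in $a$ and $\eta_S$ is constant, so the left hand side of (\ref{ratio}) shows that $u$ is pluriharmonic. The right hand side shows that $u(a)$ depends only on the isomorphism class of $X_a$. In particular $u$ is invariant under permutations and M\"obius transformations of the $a_i$.

The tuples $b=(a_2,\ldots,a_{2g+2})$ with distinct entries form a connected open set $\calB\subset\cc^{2g+1}$. For $b\in\calB$ the function $u_b(z)=u(z,b)$ is harmonic on $\cc\setminus\{a_2,\ldots,a_{2g+2}\}$. Near $z=a_2$ we have a Laurent expansion
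\[ \partial u_b/\partial z=\sum_{j\in\zz}w_j(b)\,(z-a_2)^j \, , \]
and by Cauchy's formula the $w_j$ are holomorphic on $\calB$. If $b$ is close to $(a_2^0,\ldots,a_{2g+2}^0)$, then $u_b$ is bounded near $a_2$ by Step 1. The singularity is then removable, and $w_j(b)=0$ for $j<0$. By the identity theorem these $w_j$ vanish on all of $\calB$. So for every $b$ the real function $u_b$ extends harmonically over $a_2$, and by symmetry over $a_3,\ldots,a_{2g+2}$. It also extends over $\infty$, as one sees by applying the transformation $z\mapsto1/(z-z_0)$ with $z_0\notin\{a_2,\ldots,a_{2g+2}\}$ to all coordinates.

Thus $u_b$ is harmonic on $\pp^1$, hence constant. By symmetry all partial derivatives of $u$ vanish. So $c$ is constant, and Step 1 gives its value.
\end{proof}

\section{The product formula} \label{product}

Propositions \ref{key} and \ref{constant} together say that
\begin{equation} \label{single}
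(\theta_S/G_S)^6=\gamma^6=\ee^{-\delta/4}\,(\pi E)^{-2g}\qquad\text{for all } S\in\calS \, .
\end{equation}
The main result is the product of these identities.

\begin{theorem}[de Jong {\cite[Theorem 8.2]{dj}}] \label{main}
Put $m=\binom{2g+2}{g}$ and $n=\binom{2g}{g+1}$, where $g\geq2$. Every hyperelliptic Riemann surface $X$ of genus $g$ satisfies
\[ \prod_{(W,W')}G(W,W')^{n(g-1)}=\pi^{-2g(g+2)m}\cdot\ee^{-m(g+2)\delta(X)/4}\cdot\|\varphi_g\|(X)^{-\frac32(g+1)} \, , \]
where $(W,W')$ ranges over the ordered pairs of distinct Weierstrass points.
\end{theorem}

\begin{proof}
Put $\Pi=\prod_{i\neq j}G_{ij}=E^{2g+2}$ and $M=\#\calS=\binom{2g+2}{g+1}$. Raising (\ref{single}) to the power $g+1$ gives
\[ \theta_S^{6(g+1)}=\left(\pi^{-2g}\ee^{-\delta/4}\right)^{g+1}\,\Pi^{-g}\,G_S^{6(g+1)} \, . \]
Each pair of indices lies in $\binom{2g}{g-1}=n$ of the sets $S$, so $\prod_SG_S^2=\Pi^n$. Multiplying over all $S\in\calS$ and using (\ref{petersson}) we find
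\[ \|\varphi_g\|(X)^{\frac32(g+1)}=\left(\pi^{-2g}\ee^{-\delta/4}\right)^{(g+1)M}\,\Pi^{3(g+1)n-gM} \, . \]
Now $(g+1)M=(g+2)m$ and $gM=(4g+2)n$. So the exponent of $\Pi$ is $-n(g-1)$, and the theorem follows.
\end{proof}

\begin{remark}
Identity (\ref{single}) can also be assembled from results on the Kawazumi-Zhang invariant that appeared after \cite{dj}. One combines \cite[Theorem B]{djspecial} with \cite[Theorem 1, Proposition 3.1 and Corollary 4.5]{wi1}. The first of these rests on the second variation of that invariant and on the asymptotics of $G$ under degeneration, and the proof of \cite[Theorem 1]{wi1} uses the results of \cite{dj}. In genus one, Thomae's formula was used in \cite{djell} to compute $G$ at pairs of 2-torsion points.
\end{remark}

\section{An identity for Jacobian Nullwerte} \label{nullwerte}

We end with the application announced in the Introduction. Let $I$ be a set of $g$ indices. For $i\in I$ let $\eta_i$ be the characteristic of the semi-canonical divisor $\sum_{j\in I\setminus\{i\}}W_j$, and put
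\[ \|J\|(I)=(\det\imtau)^{(g+2)/4}\left|\det\left(\frac{\partial\vartheta[\eta_i]}{\partial z_l}(0;\tau)\right)_{i\in I,\ 1\leq l\leq g}\right| \, . \]
Gu\`ardia's formula \cite[Proposition 1.1]{gu}, which has not been used so far, states at Weierstrass points that
\begin{equation} \label{guardia}
\theta_{I\cup\{q\}}^{\,g-1}=\ee^{\delta/8}\,\|J\|(I)\,G_I^{-1}\prod_{i\in I}G_{iq}^{\,g-1}\qquad\text{for all } q\notin I \, .
\end{equation}
The first identity below is due to Wilms \cite[Theorem 2]{wi1}, see also \cite{wi2}. The second is the symmetric form of Thomae's identity given in \cite[Theorem 9.1]{dj}.

\begin{theorem} \label{jacobian}
For every set $I$ of $g$ indices we have
\[ \|J\|(I)=\pi^g\prod_{q\notin I}\theta_{I\cup\{q\}} \, . \]
Consequently $\prod_I\|J\|(I)=\pi^{gm}\,\|\varphi_g\|(X)^{(g+1)/4}$.
\end{theorem}

\begin{proof}
We have $\theta_{I\cup\{q\}}=\gamma\,G_I\prod_{i\in I}G_{iq}$. On the one hand we substitute this in (\ref{guardia}). On the other hand we multiply it over the $g+2$ indices $q\notin I$, using $\prod_{q\notin I}\prod_{i\in I}G_{iq}=E^g/G_I^2$. This gives
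\[ \|J\|(I)=\ee^{-\delta/8}\,\gamma^{g-1}\,G_I^{\,g}\qquad\text{and}\qquad\prod_{q\notin I}\theta_{I\cup\{q\}}=\gamma^{g+2}\,E^g\,G_I^{\,g} \, . \]
The quotient is $\ee^{-\delta/8}\gamma^{-3}E^{-g}$, which equals $\pi^g$ by (\ref{single}). For the second identity, note that there are $m$ sets $I$, and that each $S\in\calS$ can be written as $I\cup\{q\}$ in $g+1$ ways.
\end{proof}

\end{document}
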